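\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{lemmaA}{Lemma A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\Z{{\mathbb{Z}}}
\def\P{{\mathbb{P}}}
\def\K{{\mathbf{k}}}
\def\O{{\mathcal{O}}}
\def\m{{\mathfrak{m}}}
\newcommand{\et}{\pi_1^{\text{\'et}}}

\begin{document}
\title[Chern numbers of inseparable covers]{Chern numbers of purely inseparable covers of a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a nonsingular projective surface over an algebraically closed field of characteristic $p>0$. We prove that there is a constant $c$ with the following property. For all integers $n_1,n_2$ with $12\mid n_1+n_2$, $n_2\geq c$ and $n_1\geq(1-\frac1p)n_2+c\sqrt{n_2}$, there is a minimal surface of general type $X$ such that
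\begin{itemize}
\item[a)] $c_1^2(X)=n_1$, $c_2(X)=n_2$,
\item[b)] the function field of $X$ is purely inseparable over that of $S$,
\item[c)] and $\et(X)\simeq\et(S)$.
\end{itemize}
No upper bound is imposed on $n_1$. If b) is dropped, the coefficient $1-\frac1p$ can be replaced by $\frac12$, which is optimal.
\end{abstract}

\maketitle

%--------------------------------------------------------------------
\section{Introduction}\label{s1}

Over the complex numbers, the Chern slope $c_1^2/c_2$ of a minimal surface of general type is at most $3$, by the Bogomolov-Miyaoka-Yau inequality. Roulleau and Urz\'ua \cite{RU} showed that the slopes of simply connected surfaces are dense in $[2,3]$. If one fixes instead the fundamental group of an arbitrary nonsingular projective surface, the slopes are dense in $[1,3]$ by Troncoso and Urz\'ua \cite{TU}, and in $[1/2,3]$ by Falla Luza \cite{FL}.

In characteristic $p>0$ the slope is unbounded. Szpiro \cite{Sz} used Frobenius base changes of a smooth fibration to obtain surfaces with constant $c_2$ and exponentially growing $c_1^2$; see \cite{Ea,Li} for other examples beyond slope $3$. The closest earlier result is the main theorem of Urz\'ua \cite{Ur}: for each nonsingular projective curve $C$, the slopes of minimal surfaces of general type with \'etale fundamental group $\et(C)$ are dense in $[2,\infty)$. In his construction $c_2$ tends to infinity, and the Chern numbers are controlled asymptotically.

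In this article we prescribe both Chern numbers exactly, and we prescribe the function field up to inseparability. Let $\K$ be an algebraically closed field of characteristic $p>0$. By a \textit{purely inseparable cover} of a surface $S$ we mean a surjective morphism of surfaces $X\to S$, not necessarily finite, such that $\K(X)/\K(S)$ is purely inseparable. The two fields then have the same absolute Galois group. We ask: \textit{Which Chern numbers occur among the purely inseparable covers of a given surface?} Noether's formula forces $12\mid c_1^2+c_2$. Our main theorem is the following.

\begin{theorem}\label{main}
Let $S$ be a nonsingular projective surface over $\K$. There is a constant $c>0$ such that for all integers $n_1,n_2$ with
$$12\mid n_1+n_2,\qquad n_2\geq c,\qquad n_1\geq\Big(1-\frac1p\Big)n_2+c\sqrt{n_2},$$
there is a minimal surface of general type $X$ such that
\begin{itemize}
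\item[a)] $c_1^2(X)=n_1$, $c_2(X)=n_2$,
\item[b)] $X$ is a purely inseparable cover of $S$ of degree at most $p^4$,
\item[c)] and $\et(X)\simeq\et(S)$.
\end{itemize}
For each real number $x$, the degree can be taken equal to $p$ for all but finitely many of these pairs with $n_1\leq xn_2$.
\end{theorem}

In particular, every rational number $x>1-\frac1p$ is a slope, and the density theorem of \cite{Ur} follows by taking $S=C\times\P^1$. Moreover, each fixed $c_2\geq c$ occurs together with \textit{every} large $c_1^2$ allowed by Noether's formula. For $S=\P^2$ all these surfaces are unirational and \'etale simply connected, and those of degree $p$ are Zariski surfaces in the sense of \cite{BL}.

If only the fundamental group is prescribed, we reach the optimal slope. This is our second main result.

\begin{theorem}\label{main2}
Let $S$ be a nonsingular projective surface over $\K$. There is a constant $c>0$ such that for all integers $n_1,n_2$ with $12\mid n_1+n_2$, $n_2\geq c$ and $n_1\geq\frac12n_2+c\sqrt{n_2}$, there is a minimal surface of general type $X$ such that
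\begin{itemize}
\item[a)] $c_1^2(X)=n_1$, $c_2(X)=n_2$,
\item[b)] and $\et(X)\simeq\et(S)$.
\end{itemize}
\end{theorem}

By the Lefschetz theorem, this covers the fundamental groups of all nonsingular projective varieties. The coefficient $\frac12$ cannot be lowered, so the coefficient in Theorem \ref{main} is optimal for $p=2$. We do not know whether it is optimal for odd $p$. See Remark \ref{sharp}.

The main construction uses covers $z^q=u^qf_1+v^qf_2$, where $q$ is a power of $p$. The key is that certain weighted blowups, which we call \textit{balanced}, make all combinations of $df_1$ and $df_2$ vanish to the same order along the exceptional curve. They allow us to build a fibration $t\colon Y\to\P^1$ on a blowup of $S$ for which the tangencies of $df_1$ and $df_2$ lie in a single fiber. When $u,v$ are polynomials of degree $n$ in $t$, the covers have constant $c_2$, while $c_1^2$ grows linearly in $n$. This is analogous to the creation of multiple fibers in elliptic fibrations by inseparable maps; cf. \cite{KU}. We fill the gaps between the resulting Chern numbers by imposing singularities, following the idea of Persson \cite{Pe}.

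We now outline the article. In \S\ref{s2} we define balanced fibrations, and in \S\ref{s3} we compute the invariants of their root covers.

In \S\ref{s4} we find singularities whose contributions generate the whole lattice of Chern numbers. The arithmetic fact needed for this is proved in the appendix, using Dedekind sums and a theorem of Ogg.

In \S\ref{s5} we treat any bounded range of slopes.

In \S\ref{s6} we treat unbounded slopes. For this we take $q=p^3$, and modify the last step of the cover along arbitrarily many fibers.

\subsection*{Conventions}
We fix $S$ and a very ample divisor $A$ on it. Pullbacks of divisors are omitted from the notation, a tilde denotes a strict transform, and a curve and its equation share a letter. For a normal Gorenstein projective surface $W$ we put
$$I(W):=(\chi(\O_W),K_W^2)\in\Z^2.$$
We view $c_1^2=K^2$ and $c_2=12\chi-K^2$ as linear forms on this lattice. Its points correspond to the pairs with $12\mid c_1^2+c_2$.

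\tableofcontents

%--------------------------------------------------------------------
\section{Balanced fibrations}\label{s2}

We recall some toric facts. Let $\sigma$ be the weighted blowup of a nonsingular point of a surface, with coprime weights $w_1,w_2$. Its exceptional curve $E\simeq\P^1$ has $E^2=-1/(w_1w_2)$ and discrepancy $w_1+w_2-1$. For $j\geq0$ we have $\sigma_*\O(jE)=\O$ and
\begin{equation}\label{R1}
\operatorname{length}R^1\sigma_*\O(jE)=\#\{(\alpha,\beta)\in\Z_{>0}^2:\ \alpha w_1+\beta w_2\leq j\}.
\end{equation}

Let $q>1$ be a power of $p$, let $L$ be a divisor on $S$, and let $f_1,f_2\in H^0(S,qL)$. The transition functions of $qL$ are $p$-th powers, so the $df_i$ are sections of $\Omega^1_S(qL)$. We assume that $df_1\wedge df_2\neq0$, and denote its divisor by
$$J\sim K_S+2qL.$$

\begin{definition}\label{balanced}
Let $y_1,y_2$ be local coordinates at $P\in S$, and let $b=b_P$ be a positive divisor of $q+1$. Let $w$ be the weighted order with $w(y_1)=q$ and $w(y_2)=b$. The corresponding weighted blowup is \textit{balanced} if there are a basis $g_1,g_2$ of $\K f_1+\K f_2$ and functions $c_1,c_2\in\O_{S,P}$ such that, in a trivialization of $L$,
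$$w(g_1-c_1^q-y_1)>q\qquad\text{and}\qquad w(g_2-c_2^q)=q+1.$$
\end{definition}

\begin{example}\label{examples}
(a) If $P\notin J$, then any coordinates give a balanced blowup with $b=q+1$. Indeed, we can arrange $g_i-c_i^q\equiv y_i$ modulo $\m_P^2$, and $2q>q+1$.

(b) Let $m+1$ divide $q+1$. We say that $P$ has \textit{order} $m$ if we can write
$$g_1=c_1^q+y_1,\qquad g_2\equiv c_2^q+(\text{unit})\,y_2^{m+1}\pmod{y_1\m_P}.$$
Then the blowup with $b=(q+1)/(m+1)$ is balanced.
\end{example}

Let $Y\to S$ consist of balanced blowups at finitely many distinct points $P$, and let $E=\sum E_P$ be its exceptional divisor. Let $P_i\in E_P$ be the point on the strict transform of $y_i=0$. The surface $Y$ is nonsingular outside these points. A neighbourhood of $E_P\setminus\{P_2\}$ is the quotient of the nonsingular chart
$$y_1=\xi^q\nu,\qquad y_2=\xi^b$$
by $\mu_b$, acting on $(\xi,\nu)$ with weights $(1,-q)$. On this chart
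\begin{equation}\label{chart}
g_1=c_1^q+\xi^q(\nu+\xi\alpha_1),\qquad g_2=c_2^q+\xi^q\big(\xi\varphi(\nu)+\xi^2\alpha_2\big),
\end{equation}
where the $\alpha_i$ are regular and $\varphi$ is a nonzero polynomial.

Thus, near any nonsingular point of $Y$, we have $f_i\equiv\xi^qf_i'$ modulo $q$-th powers, where $\xi$ is an equation of $E$ and $f_i'$ is regular. By \eqref{chart}, the form $df_1'\wedge df_2'$ does not vanish identically on any $E_P$. So its divisor is $\tilde J$, and
\begin{equation}\label{J}
\tilde J=J-\sum(q+1-b_P)E_P\sim K_Y+2q(L-E).
\end{equation}
The \textit{special points} of $E_P$ are $P_1$, $P_2$ and the points of $E_P\cap\tilde J$.

\begin{definition}
A \textit{balanced fibration} is a morphism $t\colon Y\to\P^1$ which has a section, contracts no $E_P$, and maps $\tilde J$ to $\infty$. We write $F$ for the class of a fiber, and $\vartheta:=(E-L)\cdot F$.
\end{definition}

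The general fiber is integral, because there is a section. By \eqref{J},
\begin{equation}\label{KF}
K_Y\cdot F=2q\vartheta .
\end{equation}

\begin{proposition}\label{pencil}
Let $Y_1\to S$ consist of balanced blowups, with exceptional divisor $E_1$. Suppose that $G\sim\Gamma+qH_0$ for Cartier divisors on $Y_1$ such that
\begin{itemize}
\item[1.] $\Gamma$ is effective, with the same support as $\tilde J$,
\item[2.] $G$ is a reduced curve disjoint from $\Gamma$, which meets every component of $E_1$ and contains none,
\item[3.] $|H_0|$ is base point free and embeds $Y_1\setminus E_1$.
\end{itemize}
Then further balanced blowups $Y\to Y_1$ give a balanced fibration. Its fiber over $\infty$ contains the strict transform of a general $H\in|(q+1)H_0|$. Away from the fibers over $0$ and $\infty$ we have $E\sim E_1+H_0$.
\end{proposition}

\begin{proof}
The curves $G$ and $H$ meet transversally, outside $E_1\cup\tilde J$. These are the only base points of $t=G^{q+1}/(\Gamma^{q+1}H^q)$. At each of them we use Example \ref{examples}(a) with $y_1=G$, $y_2=H$. Since $t$ is a unit times $y_1^{q+1}/y_2^q$, it becomes a morphism, and the new exceptional curves are sections. The old ones are not contracted, by 2. If $E_2$ is the sum of the new curves, then $\tilde G\sim\Gamma+q(H_0-E_2)$ and $\tilde H\sim(q+1)(H_0-E_2)$. Hence $H_0-E_2\sim\tilde H-\tilde G+\Gamma$.
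\end{proof}

%--------------------------------------------------------------------
\section{Root covers and their Chern numbers}\label{s3}

Let $M$ be a divisor on a nonsingular projective surface $Y$, and let $f\in H^0(Y,eM)$. The cover $W\colon z^e=f$ satisfies
\begin{equation}\label{standard}
K_W=K_Y+(e-1)M,\qquad\chi(\O_W)=\sum_{i=0}^{e-1}\chi(Y,-iM).
\end{equation}
If $e=q$, then $W$ is singular exactly over the critical points of $f$, that is, the zeros of $df$. A nondegenerate critical point gives a rational double point $A_{q-1}$.

Now let $Y\to S$ be as in \S\ref{s2}. If $f$ is a rational section of $qL$ with $df\neq0$, the \textit{$q$-th root cover} of $f$ is the normalization $\pi\colon W\to Y$ of $Y$ in $\K(Y)(z)$, where $z^q=f$. Along $E_P$ we write
$$u^qf_1+v^qf_2=\bar u^qg_1+\bar v^qg_2,$$
where $(\bar u,\bar v)$ is obtained from $(u,v)$ by a constant invertible matrix.

\begin{lemma}\label{local}
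Let $x\in E_P$, and let $u,v\in\O_{Y,x}$ not both vanish at $x$. If $x$ is special, assume $\bar u(x)\neq0$. Let
$$f=u^qf_1+v^qf_2+\eta,\qquad\eta\in\m_x^2\,\O_Y(-qE),$$
and assume that $f$ has isolated critical points outside $E$. Then, near $x$, we have $\pi_*\O_W=\bigoplus_{i<q}\O_Y(iE)(z-c)^i$ for some function $c$. Over $x$, the surface $W$ is nonsingular, except for an $A_{b-1}$ point when $x=P_1$.
\end{lemma}

\begin{proof}
Put $c=\bar uc_1+\bar vc_2$. On the chart \eqref{chart}, the function $z'=(z-c)/\xi$ satisfies $z'^q=f'$, with $f'$ regular. Suppose that $x\neq P_2$. Over $x$ we have
$$df'=\bar u^q(d\nu+\alpha_1d\xi)+\bar v^q\varphi(\nu)\,d\xi\neq0,$$
so $z'^q=f'$ is nonsingular. Taking $\mu_b$-invariants gives the formula for $\pi_*\O_W$. The action is free except over $P_1$. There $\xi,z'$ are coordinates of weights $1,-1$, so the quotient is $A_{b-1}$.

Let $x=P_2$. The divisor of $y_1$ is $qE_P$ near $x$, so $(z-c)^q$ is a unit times $y_1$. Hence $f'|_{\xi=0}$ has a simple pole at $\nu=\infty$, and its derivative is not identically zero. The algebra in the statement is therefore reflexive and regular in codimension one, so it is normal. It contains $\zeta=y_2/(z-c)^b$. The ideal $\m_x$ is generated by nonconstant monomials $y_1^iy_2^j$ with $j\geq0$ and $qi+bj\geq0$. Each is a unit times $(z-c)^{qi+bj}\zeta^j$. So the finite local algebra $\O_{Y,x}[z-c,\zeta]$ has maximal ideal $(z-c,\zeta)$. It is regular, and thus it is the local ring of $W$.
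\end{proof}

\begin{proposition}\label{invariants}
Let $Q$ be a Cartier divisor on $Y$, and let $u,v\in H^0(Y,Q)$. Assume that $f=u^qf_1+v^qf_2$ has isolated critical points outside $E$ and satisfies the hypotheses of Lemma \ref{local} along $E$. Put $M=L+Q-E$. Then the filtration of $\pi_*\O_W$ by degree in $z$ has quotients $\O_Y(-iM)$, $0\leq i<q$, and
\begin{align}
K_W&=K_Y+(q-1)M=K_S+(q-1)L+\sum b_PE_P+(q-1)Q,\label{KW}\\
\chi(\O_W)&=\sum_{i=0}^{q-1}\Big(\chi(S,-iL)+\frac i2\,Q\cdot\big(iQ+2i(L-E)+K_Y\big)\Big).\label{chiW}
\end{align}
\end{proposition}

\begin{proof}
The quotients are given by Lemma \ref{local}. Over the nonsingular locus of $Y$, the equations $z'^q=f'$ present $W$ as a hypersurface in a torsor under $\O_Y(M)$. Adjunction gives \eqref{KW}. By \eqref{R1} we have $\chi(Y,iE-iL)=\chi(S,-iL)$ for $0\leq i<q$. The Riemann-Roch formula for the twist by the Cartier divisor $-iQ$ gives \eqref{chiW}.
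\end{proof}

Suppose that $Y$ carries a balanced fibration and that $Q=nF$. By \eqref{KF}, the terms involving $n$ are $n\vartheta\sum i(q-i)$ in $\chi(\O_W)$, and $2q(q^2-1)n\vartheta$ in $K_W^2$. Therefore
\begin{equation}\label{Delta}
I(W)=I_0+n\Delta,\qquad\Delta:=\frac{q(q^2-1)}{6}\,\vartheta\cdot(1,12),
\end{equation}
where $I_0$ has first coordinate $\sum_{i<q}\chi(S,-iL)$. The crucial point is that $c_2(\Delta)=0$.

\begin{lemma}\label{pi1}
If $X$ is a nonsingular projective purely inseparable cover of $S$, then $\et(X)\simeq\et(S)$.
\end{lemma}

\begin{proof}
By purity, the connected \'etale covers of a nonsingular projective surface correspond to the finite separable extensions of its function field which are unramified at all divisorial valuations. A finite purely inseparable extension induces a bijection on these valuations, and an isomorphism of absolute Galois groups which preserves inertia subgroups.
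\end{proof}

%--------------------------------------------------------------------
\section{Prescribed singularities}\label{s4}

On the minimal resolution of a normal Gorenstein surface singularity, the relative canonical divisor is $-Z$ with $Z\geq0$. We call $(p_g,-Z^2)\in\Z^2$ the \textit{defect} of the singularity. If $X\to W$ is a minimal resolution, then $I(X)$ is $I(W)$ minus the sum of the defects. Rational double points have $Z=0$ and defect zero.

Let $\mu$ be an integer prime to $p$. Let $\delta_\mu$ be the number $-Z^2$ for the toric singularity $\frac1p(1,-\mu)$. It depends only on $\mu$ modulo $p$. We define
$$g(\mu):=\sum_{i=1}^{p-1}\binom{\lfloor i\mu/p\rfloor}{2},\qquad
\gamma(\mu):=\Big(g(\mu),\ \frac{((p-1)(\mu-1)-p)^2}{p}+\mu\delta_\mu\Big).$$

\begin{lemma}\label{ordinary}
Let $\phi\in\K[[x,y]]$ have an ordinary point of multiplicity $\mu>p$, with $p\nmid\mu$. Then the defect of $z^p=\phi$ is $\gamma(\mu)$. If $\mu=kp+1$, then $Z$ is defined by the ideal $(x,y)^{(p-1)k-1}$, and
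\begin{equation}\label{kp1}
\gamma(kp+1)=\Big(\binom k2\sum_{i<p}i^2+k\sum_{i<p}\binom i2,\ \ p\big((p-1)k-1\big)^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
Blow up the origin, with exceptional curve $E$. In new formal coordinates, $\phi$ becomes $x^\mu y$ at $\mu$ points of $E$, and $x^\mu$ at the others. So the normalized cover is given by $\bigoplus_{i<p}\O(\lfloor i\mu/p\rfloor E)z^i$, and has $\mu$ singular points $\frac1p(1,-\mu)$. They are rational, so $p_g=g(\mu)$ by \eqref{R1}.

The curve $C$ over $E$ has $C^2=-1/p$. At its general point $x=\tau^p$ and $z=\tau^\mu$. There the Poincar\'e residue generating the dualizing sheaf of the singularity is a unit times $x^{2-\mu}dy\wedge dz$. Its order along $C$ is $p-(p-1)(\mu-1)$. Resolving the toric points gives the stated $Z^2$. This resolution is minimal, since $\tilde C^2\leq-(1+\mu)/p<-1$. If $\mu=kp+1$, the toric points are of type $A_{p-1}$, and the last assertions follow.
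\end{proof}

On each class modulo $p$, the function $\gamma$ is a quadratic polynomial. Hence
\begin{equation}\label{recursion}
\gamma(\mu)=3\gamma(\mu+p)-3\gamma(\mu+2p)+\gamma(\mu+3p).
\end{equation}

\begin{lemma}\label{generate}
Let $e\in\{2,p\}$. There are germs $\phi_1,\ldots,\phi_s\in\K[[x,y]]$ such that the defects $\gamma_i$ of $z^e=\phi_i$ generate $\Z^2$. The defects and the coefficients of $Z$ depend only on $\phi_i$ modulo $(x,y)^{4p}$. If $e=2$, each exceptional set is a cuspidal rational curve.
\end{lemma}

\begin{proof}
For $e=2$ take $y^3+x^7$ and $xy^3+x^5$. Blow up $(x,y,z)$ with weights $(1,2,3)$ and $(1,1,2)$ respectively. The exceptional curves $C$ are $z^2=y^3$ and $z^2=xy^3$. They avoid the singular points of the ambient space, and each has a cusp as its only singularity. At the cusp the surface is $z^2=y^3+x+x^2(\cdots)$, which is nonsingular. By adjunction $Z=C$, so $p_g=1$. The defects are $(1,1)$ and $(1,2)$.

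For $e=p$ odd, take the ordinary points with $p<\mu<4p$, $p\nmid\mu$. By \eqref{recursion}, their defects generate a group containing $\gamma(\mu)$ for all integers $\mu$ prime to $p$. The singularity $\frac1p(1,-2)$ is resolved by the chain $[2,\ldots,2,3]$ of length $\frac{p-1}2$. So $\delta_2=\frac{p-1}{2p}$ and $\gamma(2)=(0,1)$. By Lemma A in the appendix, the numbers $g(\mu)$ have no common factor.
\end{proof}

Consider the linear form $\ell:=c_1^2-(1-\frac1e)c_2$. For $e=2$ it is negative on both defects. For $e=p$ odd, we have $\ell(\gamma(p+1))=-p(p-2)$. So, after repeating some germs in the list, we may assume that $\bar\gamma:=\sum\gamma_i$ satisfies $\ell(\bar\gamma)<0$. We fix $N\geq4p$ larger than all coefficients of the cycles $Z$ of these singularities.

\begin{lemma}\label{jets}
For $d\geq2N$, there is a set $\Sigma_d\subset S$ of $\lfloor d/2N\rfloor^2$ points such that $H^0(S,dA)\to\bigoplus_{P\in\Sigma_d\cup\{x\}}\O_S/\m_P^N$ is surjective for every $x\in S$.
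\end{lemma}

\begin{proof}
Let $a=\lfloor d/2N\rfloor$. Take a finite morphism $S\to\P^2$ given by sections of $A$, and an $a\times a$ grid in $\P^2$. Let $\Sigma_d$ contain one preimage of each grid point. Given $P\in\Sigma_d\cup\{x\}$, some section of $(2a-1)A$ is nonzero at $P$ and vanishes at the other points of this set. It is a product of lines of the grid and further sections of $A$. Now multiply its $N$-th power by the sections of $(d-N(2a-1))A$, which generate $\O_S/\m_P^N$.
\end{proof}

A \textit{marking} is a subset $\Sigma\subset\Sigma_d$ together with one of the germs $\phi_i$ at each of its points. A section is \textit{marked} if it agrees with these germs modulo $\m_P^N$. We use Lemma \ref{jets} in two ways.

First, marked sections have arbitrary jets modulo $\m_x^N$ at each $x\notin\Sigma$. So we can control a general one by counting dimensions.

Second, let $X$ be the minimal resolution of a cover of $S$ which is finite near $\Sigma$ and has the marked singularities there. Let $Z_\Sigma$ be the sum of their cycles $Z$. The sections of $dA$ vanishing to order $N$ on $\Sigma$ have no other common zero. Therefore
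\begin{equation}\label{nef}
dA-Z_\Sigma\text{ is effective, and nonnegative on curves not contracted to }\Sigma.
\end{equation}

Finally, since the $\gamma_i$ generate $\Z^2$, there is $\delta>0$ such that for large real $\tau$
\begin{equation}\label{window}
\{w\in\Z^2:\ |w-\tau\bar\gamma|\leq\delta\tau\}\subset\Big\{\sum k_i\gamma_i:\ k_i\in\Z,\ 0\leq k_i\leq2\tau\Big\}.
\end{equation}

\begin{lemma}\label{fill}
Let $\Phi(d,r)$ be a quadratic polynomial map to the $(\chi,K^2)$-plane, integral at large integers $d,r$. Assume that its quadratic part $\Phi_2$ has $K^2>0$ for $d,r>0$. Let $U$ be a compact interval in the interior of the set of values of $\chi/K^2$ on these vectors $\Phi_2(d,r)$. Then every sufficiently large $w\in\Z^2$ with $K^2>0$ and $\chi/K^2\in U$ equals $\Phi(d,r)$ minus the total defect of a marking in $\Sigma_d$. Here $d,r$ are integers which tend to infinity with $w$.
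\end{lemma}

\begin{proof}
Put $\tau=\epsilon|w|$, with $\epsilon>0$ small. By the intermediate value theorem, $w+\tau\bar\gamma=\Phi_2(d,r)$ for real numbers $d,r$ comparable to $|w|^{1/2}$, uniformly in $\epsilon$. After rounding $d$ and $r$, we get $\Phi(d,r)-w=\tau\bar\gamma+O(|w|^{1/2})$. Now apply \eqref{window}. For small $\epsilon$, the set $\Sigma_d$ has more than $2s\tau$ points.
\end{proof}

%--------------------------------------------------------------------
\section{Chern numbers with bounded slope}\label{s5}

\begin{proposition}\label{low}
Let $e\in\{2,p\}$ and $x<2$. There is $c>0$ such that every lattice point with
$$c_2\geq c,\qquad\Big(1-\frac1e\Big)c_2+c\sqrt{c_2}\leq c_1^2\leq xc_2$$
is realized by a minimal surface of general type $X$ with $\et(X)\simeq\et(S)$. If $e=p$, then $X$ is a purely inseparable cover of $S$ of degree $p$.
\end{proposition}

\begin{proof}
We use two families. In the first, $Y=S$ and $M=2dA$. In the second, $Y$ is the blowup of the base points of a general pencil in $|rA|$, with exceptional divisor $E$ and fiber $F=rA-E$. There we take $M=2dA+kF$, for a fixed $k\geq1$.

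Let $d$ be large, let $f\in H^0(Y,eM)$ be a general marked section, and let $X$ be the minimal resolution of $W\colon z^e=f$. Marked sections have arbitrary $2$-jets at every point of $Y\setminus\Sigma$. In the second family this uses that $A+kF$ is very ample. So the unmarked singularities of $W$ are rational double points. The divisors $F$ and $F+E$ are nef, and $K_S+dA$ is ample. By \eqref{standard} and \eqref{nef}, the divisor $K_X$ is nef and big.

If $e=p$, Lemma \ref{pi1} applies. Let $e=2\neq p$; the following argument is standard, cf. \cite{Co}. The fibers of $X\to W$ are simply connected, so $\et(X)\simeq\et(W)$. The ramification curve $B\subset W$ is ample, so its preimage in any connected \'etale cover $W'$ is connected. Thus $\et(B)\to\et(W)$ is onto, and the covering involution acts trivially on $\et(W)$. It therefore lifts to an involution of $W'$ fixing the preimage of $B$ pointwise. The quotient is \'etale over $Y$, and pulls back to $W'$. Conversely, connected \'etale covers of $Y$ stay connected over $W$, because $W\to Y$ is ramified. Hence $\et(W)\simeq\et(Y)\simeq\et(S)$.

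In the first family, \eqref{standard} gives $I(W)=d^2w_0+O(d)$, where $c_2(w_0)>0$ and $\ell(w_0)=0$. Let $w\in\Z^2$ satisfy $c\sqrt{c_2(w)}\leq\ell(w)\leq\epsilon c_2(w)$, and put $\tau=-\ell(w)/\ell(\bar\gamma)$. For small $\epsilon$, the vector $w+\tau\bar\gamma$ is a positive multiple of $w_0$. So for some $d$ comparable to $\sqrt{c_2(w)}$, we have $I(W)-w=\tau\bar\gamma+O(d)$. By \eqref{window}, a marking realizes $w$ if $\epsilon$ is small and $c$ is large.

In the second family, $I(W)$ is a quadratic polynomial in $(d,r)$. Its quadratic part has $K^2>0$ for $d,r>0$. It has slope $1-\frac1e$ at $r=0$, and slope
$$\frac{2(e-1)k-1}{(e-1)k+1}$$
at $d=0$. For large $k$ the latter exceeds $x$, and Lemma \ref{fill} covers the slopes in $[1-\frac1e+\epsilon,x]$.
\end{proof}

\begin{proposition}\label{middle}
Let $U\subset(2-\frac3p,\infty)$ be a compact interval. All but finitely many lattice points with $c_2>0$ and slope in $U$ are realized by minimal surfaces of general type which are purely inseparable covers of $S$ of degree $p$.
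\end{proposition}

\begin{proof}
Let $q=p$ and $L=2dA$, with $d$ large. Put $m=1$ if $p$ is odd, $m=2$ if $p=2$, and $b=(p+1)/(m+1)$. Fix a marking $\Sigma$. Let $f_1\in H^0(S,pL)$ be a general marked section, and let $f_2$ be general among the sections vanishing to order $N$ on $\Sigma$.

A degenerate critical point imposes three conditions. So there are only finitely many pairs $(x,\lambda)\in(S\setminus\Sigma)\times\P^1$ such that $x$ is a degenerate critical point of $\lambda_1^pf_1+\lambda_2^pf_2$. We call these pairs \textit{bad}.

Where $df_1\neq0$, take coordinates with $dy_1=df_1$, so that $J=\partial_2f_2$. Outside a finite subset of $J$, we have $\partial_2^2f_2\neq0$ if $p$ is odd, and $\partial_1\partial_2f_2\neq0=\partial_2^2f_2$ if $p=2$. There $J$ is nonsingular. The form $df_1|_J$ has no zeros there in the first case, and vanishes identically in the second.

\smallskip\noindent\textit{The fibration.}
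Take general sections $a$ of $(2p-1)L$ and $a'$ of $2pL$, and let $G_0$ be the curve $a^pf_1+a'^p=0$. It meets $J$ outside the finite subset above, at points where $a\neq0$. Each intersection has multiplicity $m$. For $p=2$ this holds because $f_1|_J$ is locally a square, and $a\sqrt{f_1}+a'$ has simple zeros on $J$. With $y_1=f_1+(a'/a)^p$, these points have order $m$. Let $Y_1$ be their balanced blowup.

On $Y_1$ the curves $\tilde G_0=G_0-pE_1$ and $\tilde J=J-mbE_1$ are disjoint. Moreover $mb\,\tilde G_0\sim p\tilde J+pH_0$, where $H_0=2pmb\,L-J$ is very ample on $S$. Let $G$ be a general member of the linear system spanned by $mb\,\tilde G_0$ and $p\tilde J+|pH_0|$. Proposition \ref{pencil} gives a balanced fibration $Y\to\P^1$. The numbers of blown up points of the two kinds are $G_0\cdot J/m$ and $G\cdot H$, which are quadratic polynomials in $d$. Also $\vartheta\geq(H_0-L)\cdot F$, so $\vartheta$ has positive quadratic part.

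\smallskip\noindent\textit{The cover.}
Let $Q=nF+rA$ with $n,r\geq1$. This system is base point free and embeds $Y\setminus E$. Take general $u,v\in H^0(Y,Q)$. Let $W$ be the $p$-th root cover of $f=u^pf_1+v^pf_2$, and let $X$ be its minimal resolution.

Lemma \ref{local} applies along $E$. Over $\Sigma$ we get the marked singularities. The map $(u:v)$ avoids the bad pairs, so the other critical points of $f$ on $J$ are nondegenerate. The remaining critical points are the $Q^2$ common zeros of $u$ and $v$. At such a point $u,v$ are coordinates. Modulo $p$-th powers, the leading form of $f$ is $u^pl_1+v^pl_2$, with $l_1,l_2$ independent linear forms. Its partial derivatives have no common zero on $\P^1$, so this is an ordinary point of multiplicity $p+1$.

Let $B$ be the divisor on $X$ defined by the ideal $(u,v)$, so that $Q-B$ is nef. By \eqref{KW} and Lemma \ref{ordinary},
$$K_X=\big(K_S+(p-1)L-Z_\Sigma\big)+\Big(Q+\sum b_PE_P\Big)+(p-2)(Q-B).$$
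The second term is nef, since $Q\cdot E_P\geq1$ and $b_PE_P^2=-1/p$. By \eqref{nef}, the divisor $K_X$ is nef and big.

\smallskip\noindent\textit{The invariants.}
Fix $n$. By Proposition \ref{invariants}, $\Phi(d,r):=I(W)-Q^2\gamma(p+1)$ is a quadratic polynomial, independent of the marking. The vector $I(X)$ is $\Phi(d,r)$ minus the total defect of the marking. For the empty marking we have $K_X^2\geq p(K_S+(p-1)L)^2$, so $\Phi_2$ has $K^2>0$ for $d,r>0$.

At $d=0$, the vector $\Phi_2$ has $c_1^2=p(2p-3)r^2A^2$ and $c_2=p^2r^2A^2$, hence slope $2-\frac3p$. At $r=0$, by \eqref{Delta}, its ratio $c_2/c_1^2$ tends to $0$ as $n\to\infty$. So Lemma \ref{fill} applies for large $n$.
\end{proof}

Propositions \ref{low} and \ref{middle} prove Theorem \ref{main}, with degree $p$, in any bounded range of slopes.

%--------------------------------------------------------------------
\section{Chern numbers with unbounded slope}\label{s6}

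Formula \eqref{Delta} gives arithmetic progressions of values of $c_1^2$ with fixed $c_2$. The markings of \S\ref{s4} are too few to fill their gaps. We will instead place singularities on arbitrarily many fibers of one fixed balanced fibration. In this section $q=p^3$.

\subsection{Singularities along a fiber}\label{s61}

Let $k\geq1$, and let $h\in\K[[x^{p^2},y]]$ be such that $h(x,0)$ has finite positive order $p^2\,o(h)$. We consider the singularity
\begin{equation}\label{model}
z^p=y^{kp}x+h^py,
\end{equation}
and denote its defect by $\gamma(k,h)$. The right hand side has Milnor number $kpq\,o(h)$. In any characteristic, a singular power series with finite Milnor number $\mu$ is determined, up to a change of coordinates, by its $2\mu$-jet \cite{BGM}. So, for given $k$ and $o(h)$, the singularity depends only on a fixed finite jet of $h$.

The jets with $o(h)=1$ form an irreducible variety. Spread out the minimal resolution from its geometric generic point. On a dense open set, the defect and the coefficients of $Z$ are then constant. We call these jets \textit{generic}, and denote their defect by $\beta_k$.

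\begin{lemma}\label{lattice}
The group $\Lambda$ generated by all vectors $\gamma(k,h)-o(h)\beta_k$ contains $(p-1)^2\Z\times\Z$.
\end{lemma}

\begin{proof}
For $h=x^{p^2o}$, the equation is $z^p=xy(y^{kp-1}+x^a)$ with $a=qo-1$. Suppose that $a\geq kp-1$. Blowing up the origin and dividing by $x^{kp}$ replaces $a$ by $a-(kp-1)$. By \eqref{standard} and \eqref{kp1}, this subtracts $\gamma(kp+1)$ from the invariants of the cover. The other singular points which appear are of type $A_{p-1}$.

Choose $o>0$ with $qo-1=j(kp-1)$ for some integer $j$. After $j$ blowups the branch curve is nodal. On the resulting resolution, the curves over the $j$ exceptional curves have self-intersections $-2,\ldots,-2,-1-k(p-1)$. So it is minimal, and the defect is $j\gamma(kp+1)$. The same holds for $o'=o+kp-1$ and $j'=j+q$. Since $oj'-o'j=1$, the group $\Lambda$ contains $\gamma(kp+1)$ and $\beta_k$. Hence it contains every $\gamma(k,h)$.

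Let $\Lambda_0\subset\Lambda$ be generated by the $\gamma(kp+1)$. By \eqref{recursion} it contains $\gamma(1)=(0,p)$. By \eqref{kp1}, its second coordinates are multiples of $p$, and its first coordinates include $\sum_{i<p}i^2$ and $\sum_{i<p}i$.

Next take $k=p(p+1)$ and $h=x^{p^2}-y^k$. Blow up $(y,x)$ with weights $(p,p+1)$. We apply Lemma \ref{local} with $p$ in place of $q$, and with $f_1=y$, $f_2=x$, $u=h$, $v=y^k$. Here $u,v$ generate the Cartier divisor $Q=-p^2(p+1)E$, and $u$ does not vanish at the special points. We have $Q\cdot E=p$ and $Q^2=-p^3(p+1)$.

The computations of Proposition \ref{invariants} are local. They show that the relative canonical class of the cover is $(p+1)E+(p-1)Q$. It is positive on $E$, so resolving the $A_p$ point gives the minimal resolution. We get
$$-Z^2\equiv1\pmod p,\qquad p_g=\Big(\frac{p^3(p+1)}2+p\Big)\sum_{i<p}i^2-p^2\sum_{i<p}i.$$
Subtracting an element of $\Lambda_0$, we find that $(0,1)\in\Lambda$.

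For $p=2$ we are done, since $\gamma(5)=(1,2)$. For odd $p$, take $k=1$ and $h=x^{2p^2}$. The blowups of the first paragraph lead to $z^p=xy(y^{p-1}+x)$. So the geometric genus of this singularity is the first coordinate of an element of $\Lambda$. Blow up $(x,y)$ with weights $(p-1,1)$. The right hand side has weight $2p-1$. As in Lemma \ref{ordinary}, the normalized cover has toric singularities, and \eqref{R1} gives
$$p_g=\sum_{i=1}^{p-1}\#\{(\alpha,\beta)\in\Z^2_{>0}:\ (p-1)\alpha+\beta\leq2i-1\}=\frac{(p-1)^2}4.$$
This proves the lemma.
\end{proof}

We fix finitely many pairs $(k,h)$ which give generators of $\Lambda$. We also fix $N'$ such that jets modulo $(x^{p^2},y)^{N'}$ determine these singularities, as well as the generic ones with the same values of $k$.

\subsection{A balanced fibration for $q=p^3$}\label{s62}

We use Keel's theorem \cite[Thm.~0.2]{Ke}: a nef and big line bundle on a projective surface over $\K$ is semiample if its restriction to the reduced union of the curves orthogonal to it is semiample.

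\begin{proposition}\label{fibration}
There are $L$, $f_1,f_2$, and a balanced fibration $t\colon Y\to\P^1$, obtained from some $Y_1$ as in Proposition \ref{pencil}, such that
\begin{itemize}
\item[1.] $L$ is divisible by $2(p-1)^2$, the divisor $K_S+(q-1)L$ is ample, and $f_2$ has only nondegenerate critical points,
\item[2.] $\vartheta>0$, and the general fiber has positive geometric genus,
\item[3.] away from the fibers over $0,\infty$, the class $(p^2-1)(E-L)$ is pulled back from a divisor on $Y_1$ whose sections take arbitrary values modulo $\m^{N'}$ at any two nonsingular points.
\end{itemize}
\end{proposition}

\begin{proof}
It is enough to find data satisfying 1, a balanced $Y_1\to S$, and a nef and big divisor $D$ on $Y_1$ with the following property. A Cartier multiple of $D$ is trivial on $\tilde J_{\rm red}$, and $D$ is positive on all other curves.

Indeed, by Keel's theorem a multiple of $D$ then contracts exactly $\tilde J_{\rm red}$. By negative definiteness, some effective Cartier divisor $\Gamma$ with this support is negative on each of its components. For a large multiple $D'$ of $D$, the class $D'-\Gamma$ is ample. Let $a$ be large and divisible. Apply Proposition \ref{pencil} to $H_0=a(D'-\Gamma)$, the divisor $qa\Gamma$, and a general $G\in|qaD'|$. Since $E-L\sim H_0+E_1-L$ away from two fibers, we get 3 and $\vartheta>0$. The fiber over $\infty$ contains the curve $H$, which has positive genus. Rational curves degenerate only to unions of rational curves, so 2 holds.

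\smallskip\noindent\textit{The case $p$ odd.}
Let $L$ be a large multiple of $2(p-1)^2A$, and let $f_1,f_2$ be general. As in the proof of Proposition \ref{middle}, all but finitely many points of $J$ are nonsingular and have order $1$. Let $\Theta$ be a general very ample curve such that $\Theta-2J$ is ample. Let $Y_1$ be the balanced blowup of $\Theta\cap J$, with $b=(q+1)/2$. Put
$$D=\Theta-qE_1=\frac qb\tilde J+\Big(\Theta-\frac qbJ\Big).$$
Since $E_P\cdot\tilde J=1/q$, a multiple of $D$ is trivial on $\tilde J\simeq J$. The first expression shows that $D\cdot E_P>0$. The second shows that $D$ is big, and positive on the remaining curves.

\smallskip\noindent\textit{The case $p=2$.}
Here $q=8$, and we must use particular points of $J$. Fix a large even multiple $L_0$ of $A$, and a general $f_0\in H^0(S,8L_0)$. Its critical points are nondegenerate; call their set $\Sigma_0$. Let $R$ be a much larger even multiple of $A$, and put $L=L_0+R$. At each point of $\Sigma_0$, choose one of the two tangent lines of the level curve of $f_0$. Let $f_2\in H^0(S,8L)$ be general among the sections whose differential vanishes on these lines. Finally, take a general curve in the class $R$, and set $f_1=R^8f_0$. Then 1 holds, and $J=J_0+8R$, where $J_0$ is the divisor of $df_0\wedge df_2$. As before, $J_0$ is reduced.

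At $x\notin\Sigma_0$, take $y_1=f_0-f_0(x)$, and expand $f_2=\sum a_{ij}y_1^iy_2^j$. At $x\in\Sigma_0$ we have $df_2\neq0$, and we do the same with $f_0$ and $f_2$ exchanged. Then $x\in J_0$ if and only if $a_{01}=0$. Call $x$ a \textit{cusp point} if $a_{01}=a_{02}=0$. By the choice of $f_2$, the points of $\Sigma_0$ are cusp points. Since $f_2$ is general, there are finitely many cusp points, and $a_{11}a_{03}\neq0$ at each of them. So they are nonsingular points of $J_0$, outside $R$, and they have order $2$. A general point $x$ of $R$ has order $8$, as one sees with $y_1=f_2-f_2(x)$ and $y_2=R$.

On $J_0$, the map $(df_0,df_2)\colon T_S\to\O(8L_0)\oplus\O(8L)$ has rank exactly one. Its kernel $\mathcal K$ and cokernel $\mathcal C$ are line bundles, and $\mathcal K^{-1}\otimes\mathcal C\simeq\O(J_0)|_{J_0}$. The transition functions of $8L_0$ and $8L$ are constant modulo $\m_x^3$. So $a_{02}$, the quadratic part of $(f_0,f_2)$ along $\mathcal K$, is a section of $\mathcal K^{-2}\otimes\mathcal C$. It vanishes exactly at the cusp points, and simply, because $a_{03}\neq0$. Under $\Omega^1_S\simeq T_S(K_S)$, the form $df_0$ gives a section of $\mathcal K(K_S+8L_0)$, with simple zeros exactly on $\Sigma_0$. The product of these two sections is a section $\rho$ of $\Theta_0|_{J_0}$, where $\Theta_0=K_S+8L_0+J_0$. Its divisor is a sum $\sum e_PP$ over the cusp points, with $e_P=2$ on $\Sigma_0$ and $e_P=1$ otherwise.

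For large $R$, the class $8\Theta_0-J_0$ is very ample and has no $H^1$. Let $\Theta\in|8\Theta_0|$ be a general extension of $\rho^8$. It meets $R$ transversally, in points of order $8$. Let $Y_1$ be the balanced blowup of the cusp points, with weights $(8,3)$, and of $\Theta\cap R$, with weights $(8,1)$. Put
$$D=\Theta-32\sum_{P\text{ cusp}}e_PE_P-8\sum_{P\in\Theta\cap R}E_P.$$
We have $E_P\cdot\tilde J_0=\frac14$ in the first sum, and $E_P\cdot\tilde R=\frac18$ in the second. So a Cartier multiple of $D$ restricts to the zero divisor on $\tilde J_{\rm red}\simeq J_0\cup R$. Also $D\cdot E_P>0$ for all $P$, and
$$D=\frac{16}3\tilde J_0+8\tilde R+\Big(\Theta-\frac{16}3J_0-8R-32\sum_{P\in\Sigma_0}E_P\Big).$$
The class $\Theta-\frac{16}3J_0-8R$ is $\frac{40}3R$ plus a class independent of $R$. The set $\Sigma_0$ is also independent of $R$. So, for large $R$, the bracket is the pullback of an ample class plus a linear system with base locus in $E_1$. Hence $D$ is big, and positive on the remaining curves.
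\end{proof}

\subsection{Modified fibers and proof of the main theorems}\label{s63}

Fix the fibration of Proposition \ref{fibration}. Let $T\subset\P^1$ consist of $0$, $\infty$ and the images of the special points. Outside the fibers over $T$, the surface $Y$ is nonsingular, and $df_1',df_2'$ is a local basis of $\Omega^1_Y$.

Let $V$ be the space of sections in Proposition \ref{fibration}(3), viewed as rational sections of $(p^2-1)(E-L)$. We multiply $V$ by a polynomial in $t$ with zeros in $T$. In this way we may assume that its members are regular for $t\neq\infty$, and divisible by $t-t_0$ for each finite $t_0\in T$.

A \textit{type} is either one of the pairs $(k,h)$ fixed in \S\ref{s61}, or one of their exponents $k$ alone.

\begin{proposition}\label{modified}
There are an integer $c_0$ and a vector $w_\tau\in\Z^2$ for each type $\tau$ with the following property. For any types $\tau_1,\ldots,\tau_l$ and any $n\geq c_0(l+1)$, there is a minimal surface of general type $X$, which is a purely inseparable cover of $S$ of degree $p^3$, with
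$$I(X)=I_0+n\Delta+w_{\tau_1}+\cdots+w_{\tau_l}.$$
Moreover $c_2(w_\tau)>0$, and $w_k-w_{(k,h)}=\gamma(k,h)-o(h)\beta_k$.
\end{proposition}

\begin{proof}
Let $u,v$ be general polynomials of degree $n$ in $t$, viewed as sections of $Q=nF$, and let $f=u^qf_1+v^qf_2$. Then $dt\wedge df\neq0$, and Lemma \ref{local} applies to $f$ along $E$. The critical points of $f$ outside $E$ lie on $\tilde J$, where $(u:v)$ is a general constant. They are nondegenerate, because this is an open condition satisfied by $f_2$.

Let $k_j$ be the exponent of $\tau_j$, and choose general $t_1,\ldots,t_l\in\K$. For sections $h_j\in V$ to be chosen below, put
$$\theta=\sum_{j=1}^l\frac{h_j}{(t-t_j)^{k_j}}\prod_{i\neq j}(t-t_i)^{N'}.$$
Let $W$ be the $q$-th root cover of $f+\theta^qf_2^{p^2}$, and let $X$ be its minimal resolution.

\smallskip\noindent\textit{Away from the $t_j$.}
If $c_0$ is large, then $\theta$, as a section of $(p^2-1)(E-L)+nF$, vanishes on the fibers over $T$. At a point $x$ of such a fiber, the new term is congruent modulo $q$-th powers to an element of $\m_x^q\,\O_Y(-qE)$. Its differential is zero. So by Lemma \ref{local}, the surface $W$ has only rational double points there. Outside the fibers over $T$, the local equation takes the form
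$$z^q=f'+\theta'^q(f_2')^{p^2},$$
where $f'=u^qf_1'+v^qf_2'$, and $\theta'$ is the local expression of $\theta$. Since $df'\neq0$, this is nonsingular for $t\neq t_j$.

\smallskip\noindent\textit{Along $t=t_j$.}
Write $a=t-t_j$, $k=k_j$ and $\theta'=h/a^k$. Then $h$ is a fixed unit times $h_j$ modulo $a^{N'}$. The functions $z_1=z^p-\theta'^pf_2'$ and $\zeta=a^kz$ satisfy
\begin{equation}\label{tower}
z_1^{p^2}=f',\qquad\zeta^p=a^{kp}z_1+h^pf_2'.
\end{equation}
Since $u(t_j)\neq0$, the form $df'\wedge df_2'$ has no zeros on the fiber. So the first equation defines a nonsingular surface, on which $dz_1,df_2'$ is a basis of differentials. The surface \eqref{tower} is therefore singular exactly where $a=h=0$. When these points are isolated, it is normal, and so it equals $W$.

Consider a point $P\notin E$ of the fiber where $dt\wedge df\neq0$. This excludes finitely many points. Let $x$ be $z_1$ minus its value over $P$. Then $\widehat\O_{Y,P}=\K[[x^{p^2},a]]$. We can write $f_2'=\psi(x^{p^2})+\varepsilon a$, where $\varepsilon$ is a unit. Put $y=\varepsilon a$. After discarding $p$-th powers and multiplying by $\varepsilon^{kp}$, the second equation in \eqref{tower} becomes \eqref{model}, with $\varepsilon^kh$ in place of $h$.

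If $\tau_j$ is a pair, we fix one such point $P$, and prescribe the jet of $h_j$ there so as to obtain the singularity $\tau_j$. Otherwise we prescribe nothing. Subject to this, we take $h_j$ general. By Proposition \ref{fibration}(3), it does not vanish at the excluded points. At any other point of the fiber, to vanish with a nongeneric jet imposes at least two conditions. So all unprescribed zeros are simple and generic. The total number of zeros on the fiber, counted with multiplicity, is $(p^2-1)\vartheta>0$.

\smallskip\noindent\textit{The invariants.}
The algebra \eqref{tower} has the basis $z_1^{i'}\zeta^i$, with $0\leq i<p$ and $0\leq i'<p^2$. This element has degree $pi'+i$ in $z$, and leading coefficient $a^{ki}$. Put $\kappa=\sum k_j$ and $M=L+nF-E$. The filtration of $\pi_*\O_W$ by degree has quotients $\O_Y(-(pi'+i)M-i\kappa F)$. Adjunction gives
$$K_W=K_S+(q-1)L+\sum b_PE_P+\big((q-1)n+(p-1)\kappa\big)F.$$
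Since $F^2=0$, we get $I(W)=I_0+n\Delta+\kappa\Delta'$ for a fixed vector $\Delta'$. The formula for $I(X)$ follows, with
$$w_k=k\Delta'-(p^2-1)\vartheta\beta_k,\qquad w_{(k,h)}=w_k+o(h)\beta_k-\gamma(k,h).$$
Take all $\tau_j$ equal to $\tau$. Each modified fiber contains an exceptional curve of $X\to W$, so $b_2(X)\geq l$. Also $b_1(X)=b_1(S)$ by Lemma \ref{pi1}. Thus $c_2(X)$ tends to infinity with $l$, and so $c_2(w_\tau)>0$.

\smallskip\noindent\textit{Minimality.}
Take $c_0$ larger than the coefficients of the cycles $Z$ which occur. The divisor $F+\sum b_PE_P$ is nef, and $K_S+(q-1)L$ is ample on $S$. So $K_X$ is the sum of a nef and big divisor and an effective divisor supported on the fibers over $t_1,\ldots,t_l$. In particular $K_X$ is big, and any $(-1)$-curve lies in one of these fibers. Such a curve is not contracted in $W$, because the resolution is minimal. It would then dominate a general fiber of $Y$, which has positive geometric genus. So $X$ is minimal.
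\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{modified}, we realize $I_0+c_0\Delta$ plus any element of the semigroup generated by $\Delta$ and the vectors $w_\tau+c_0\Delta$. A finitely generated subsemigroup of $\Z^2$ contains all points of the group it generates which lie in a suitable translate of the real cone it spans. Here the group contains $\Delta$ and, by Lemma \ref{lattice}, $(p-1)^2\Z\times\Z$. The cone contains $\Delta$, which has $c_1^2>0=c_2$, and a vector with $c_2>0$.

Since $L$ is divisible by $2(p-1)^2$, the first coordinate of $I_0$ is congruent to $q\chi(\O_S)$ modulo $(p-1)^2$. So there are constants $c,x$ such that every lattice point with
$$c_2\geq c,\qquad c_1^2\geq xc_2,\qquad\chi\equiv q\chi(\O_S)\pmod{(p-1)^2}$$
is realized by a cover of degree $p^3$.

By Proposition \ref{middle}, the surface $S$ has nonsingular purely inseparable covers $S'$ of degree $p$ with $\chi(\O_{S'})$ in any given class modulo $(p-1)^2$. We apply the above to one $S'$ for each class. Since $q$ is invertible modulo $(p-1)^2$, this removes the congruence, using covers of degree $p^4$ and larger constants $c,x$. The lattice points with $c_1^2\leq xc_2$ were treated in \S\ref{s5}. Part c) is Lemma \ref{pi1}.
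\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Use Theorem \ref{main} for $n_1\geq n_2$, and Proposition \ref{low} with $e=2$ for $n_1\leq n_2$.
\end{proof}

\begin{remark}\label{sharp}
Let $S$ be an abelian surface, and let $X$ be minimal of general type with $\et(X)\simeq\et(S)$. The Albanese variety of $X$ is a surface. The image of $X$ in it is not a curve, since the fundamental group of a curve of genus at least two has no open abelian subgroup. The Severi inequality $K_X^2\geq4\chi(\O_X)$ for surfaces with generically finite Albanese map holds in all characteristics \cite{YZ}. It gives $c_1^2(X)\geq\frac12c_2(X)$. So the coefficient $\frac12$ is optimal in Theorem \ref{main2}, and also in Theorem \ref{main} for $p=2$.

The condition $n_2\geq c$ cannot be dropped, even allowing finitely many exceptions. An \'etale simply connected surface has $c_2\geq3$. If $c_2=3$, then $b_2=1$. By the Kummer sequence and Poincar\'e duality, the square of a generator of the N\'eron-Severi lattice is then a power of $p$. So $c_1^2$ is a power of $p$ times a square.

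We have not determined the best constant $c$, nor the best coefficient in Theorem \ref{main} for odd $p$. We also make no claim about the Picard schemes of our surfaces, which are the subject of the second theorem of \cite{Ur}.
\end{remark}

%--------------------------------------------------------------------
\section*{Appendix. Geometric genus and Dedekind sums}

Let $s(\mu,p)$ be the classical Dedekind sum, let $\eta$ be Dedekind's eta function, and put $\Psi(z)=(\eta(pz)/\eta(z))^{24}$. This is a rational function on the complex modular curve $X_0(p)$, with divisor $(p-1)((\infty)-(0))$. For $B\in\Gamma_0(p)$, write $\log\Psi(Bz)-\log\Psi(z)=2\pi i\,R(B)$. This defines Rademacher's homomorphism $R\colon\Gamma_0(p)/\{\pm1\}\to\Z$. We use three classical facts, for $p>3$.
\begin{itemize}
\item[1.] If $B=\left(\begin{smallmatrix}a&b\\p&d\end{smallmatrix}\right)$, then $R(B)=(p-1)(a+d)/p+12s(d,p)$. This follows from Dedekind's functional equation \cite[Thm.~3.4]{Ap}.
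\item[2.] These matrices generate $\Gamma_0(p)/\{\pm1\}$. Indeed, Rademacher's generators \cite[Thm.~4.3]{Ap} have upper right entry $1$, and we conjugate them by $\left(\begin{smallmatrix}0&-1\\p&0\end{smallmatrix}\right)$.
\item[3.] The order of the divisor class $(\infty)-(0)$ is the numerator of $(p-1)/12$. This is a theorem of Ogg \cite{Og}.
\end{itemize}

\begin{lemmaA}
Let $p$ be odd. No prime number divides $g(\mu)$ for all integers $\mu$ prime to $p$.
\end{lemmaA}

\begin{proof}
Suppose that the prime $l$ does. Since $g(-1)=p-1$, we have $l\mid p-1$. Also $l$ divides
$$\sigma(\mu):=g(\mu+p)-g(\mu)-g(p+1)=\sum_{i=1}^{p-1}i\Big\lfloor\frac{i\mu}p\Big\rfloor.$$
For odd $\mu$, the sum $\sum_i\lfloor i\mu/p\rfloor=(p-1)(\mu-1)/2$ is even. So $\sigma(\mu)$ has the parity of $\sum_{i\text{ even}}\lfloor i\mu/p\rfloor$. By Eisenstein's lemma, this is odd when $\mu$ is a quadratic nonresidue modulo $p$. Thus $l\neq2$, and $p\geq7$.

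From $\sigma(p+1)=p(p-1)(2p-1)/6$, we see that $(p-1)/12$ has positive $l$-adic valuation. The definition of the Dedekind sum gives
$$p\,s(\mu,p)=\frac{p-1}{12}(4\mu p-2\mu-3p)-\sigma(\mu).$$
So every $s(\mu,p)$ has positive $l$-adic valuation too. Let $l'$ be the largest power of $l$ dividing $12l$. By 1 and 2, all values of $R$ are divisible by $l'$. Then $\Psi$ has an $l'$-th root on $X_0(p)$, and $(p-1)/l'$ annihilates the class $(\infty)-(0)$. But this integer has smaller $l$-adic valuation than $(p-1)/12$, which contradicts 3.
\end{proof}

\end{document}
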